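\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathds 1}
\newcommand{\negl}{\mathcal O(N_2^{-\infty})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

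\title[Anisotropic FUP via convexity]{Anisotropic 2D FUP and open baker's maps via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Jin--Zhang--Zhang that 2D anisotropic quantum open baker's maps have an \emph{essential spectral gap}, and of the sharp \emph{discrete fractal uncertainty principle (FUP)} for Bedford--McMullen carpets behind it. Earlier proofs count torsion points on algebraic varieties. We use convexity instead: if a sequence of functions has Fourier supports of vanishing density, then the complement of their limiting support has convex components. When the supports lie in a carpet, these components are rectangles, and the FUP follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An open quantum system with hyperbolic classical dynamics is expected to lose mass at a definite rate, that is, to have an essential spectral gap. Since the work of Dyatlov--Zahl \cite{DZ} and Bourgain--Dyatlov \cite{BD}, the fractal uncertainty principle (FUP) has been a principal route to such gaps. Jin, Zhang and Zhang \cite{JZZ} recently followed this route for a baker's map with two different expansion rates, where the relevant fractal is a Bedford--McMullen carpet. Their proof, like Cohen's in the isotropic case \cite{Cohen}, depends on a theorem from number theory about roots of unity on algebraic curves.

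In this paper we show that the anisotropic theorem needs no number theory. The proof is self-contained and uses linear algebra, plane convexity and Poisson summation.

\vskip2mm
\noindent\textbf{Notation.} Products, quotients and powers of vectors are taken coordinatewise, except that $\mathbf x\cdot\mathbf y$ is the scalar product. On $\R^2$ we use the maximum norm $|\cdot|$. The group $\Z_{\bN}=\Z/N_1\Z\times\Z/N_2\Z$ is identified with $\{0,\dots,N_1-1\}\times\{0,\dots,N_2-1\}$. We put $e(t)=e^{2\pi it}$, and
\[
\hat f(\bj)=\cF_{\bN}f(\bj)=\frac1{\sqrt{N_1N_2}}\sum_{\bl\in\Z_{\bN}}e(-\bj\cdot\bl/\bN)f(\bl)
\]
is the unitary Fourier transform on $\ell^2(\Z_{\bN})$. Its matrix is symmetric. Norms of functions and operators are $\ell^2$ norms.

\subsection{The anisotropic baker's map}
Fix a base $\bM=(M_1,M_2)$ of integers $M_1>M_2\ge2$, and write $\bN=\bM^k$ throughout. An \emph{alphabet} is a non-empty proper subset $\cA$ of $\Z_{\bM}$. It has a \emph{full row} if it contains a set $\Z_{M_1}\times\{a_2\}$, and a \emph{full column} if it contains a set $\{a_1\}\times\Z_{M_2}$.

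Let $\chi\in C_c^\infty((0,1)^2;[0,1])$. On $\ell^2(\Z_{\bN/\bM})$, let $\chi_{\bN/\bM}$ denote multiplication by $\chi(\bM\bj/\bN)$. For $\ba\in\Z_{\bM}$ define $\Pi_{\ba}:\ell^2(\Z_{\bN})\to\ell^2(\Z_{\bN/\bM})$ by $\Pi_{\ba}u(\bj)=u(\bj+\ba\bN/\bM)$. The \emph{quantum open baker's map} is
\begin{equation}\label{eq:B}
B_{\bN}=\cF_{\bN}^*D_{\bN},\qquad
D_{\bN}=\sum_{\ba\in\cA}\Pi_{\ba}^*\,\chi_{\bN/\bM}\,\cF_{\bN/\bM}\,\chi_{\bN/\bM}\,\Pi_{\ba}.
\end{equation}
The matrix $D_{\bN}$ is block diagonal and its blocks are symmetric contractions. In particular $\|B_{\bN}\|\le1$. Our goal is the following result, which is \cite[Theorem 1.1]{JZZ}.

\begin{theorem}[Spectral gap]\label{thm:gap}
If $\cA$ has no full row, or has no full column, then there is $\beta=\beta(\bM,\cA)>0$ such that
\begin{equation}\label{eq:gap}
\limsup_{k\to\infty}\ \max\{|\lambda|:\lambda\in\Sp(B_{\bN})\}\le M_2^{-\beta}.
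\end{equation}
\end{theorem}

\subsection{The anisotropic FUP}
Two alphabets $\cA,\cB$ generate the discrete Cantor sets
\[
\cX_k=\Big\{\sum_{s=0}^{k-1}\bM^s\ba_s:\ba_s\in\cA\Big\},\qquad
\cY_k=\Big\{\sum_{s=0}^{k-1}\bM^s\bb_s:\bb_s\in\cB\Big\}
\]
in $\Z_{\bN}$. Put $r_k=\|\one_{\cY_k}\cF_{\bN}\one_{\cX_k}\|$. Theorem \ref{thm:gap} will be deduced from the next result, which is \cite[Theorem 1.2]{JZZ}.

\begin{theorem}[Discrete FUP]\label{thm:fup}
Assume at least one of the following:
\begin{enumerate}
\item[(i)] one of $\cA,\cB$ has neither a full row nor a full column;
\item[(ii)] neither alphabet has a full row, or neither has a full column.
\end{enumerate}
Then there are $C,\beta>0$ such that for all $k$
\begin{equation}\label{eq:fup}
r_k\le CN_2^{-\beta}.
\end{equation}
If both \textup{(i)} and \textup{(ii)} fail, then $r_k=1$ for all $k$.
\end{theorem}

\begin{remark}
Our convention that alphabets are proper subsets is implicit in \cite{JZZ}. It cannot be dropped, since $r_k=1$ whenever $\cA$ or $\cB$ is all of $\Z_{\bM}$.
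\end{remark}

\subsection{Background and related works}
Dyatlov--Jin \cite{DJ} proved the discrete FUP and the spectral gap in one dimension. Cohen \cite{Cohen} settled the two-dimensional case $M_1=M_2$. His main lemma multiplies a function by a polynomial of low degree so that the product is non-zero and supported on a line. The polynomial is built by an induction over irreducible factors, which relies on the bound of Ruppert \cite{Rup} and Beukers--Smyth \cite{BS} for torsion points on curves. The proof in \cite{JZZ} adapts this lemma to $M_1>M_2$. Very recently Li--Zhang \cite{LZ} extended the method to all dimensions, using Mart\'inez's bounds for torsion cosets \cite{Mar} and Hausdorff limits of subtori.

We never reduce to a function supported on a line. We take one linear relation among nearby translates of the function, which exists by counting dimensions, and look only at an extreme term of that relation. This replaces both the torsion point bound and the induction.

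Several ingredients come from earlier work. The reduction of the gap to the FUP and the submultiplicativity of $r_k$ are due to Dyatlov--Jin \cite{DJ}; we only shorten the bookkeeping. Finding a vanishing polynomial by counting dimensions is also the first step in \cite{Cohen}, and the one-dimensional argument that ends our proof has counterparts in \cite{DJ,Cohen,JZZ}. Solving a linear relation for an extreme term is a standard device in work on Nivat's conjecture; see Kari--Szabados \cite{KS}, Szabados \cite[Lemma 1]{Sza}, and the generating sets of Cyr--Kra \cite{CK}. The passage from a local condition to convexity is in the spirit of Tietze \cite{Tie}. Finally, Xiao \cite[Proposition 2.2]{Xiao} and \cite[\S3.3]{JZZ} showed that a carpet contains no oblique segment, and we use the same comparison of scales for Lipschitz graphs. The new point is that convexity (Proposition \ref{prop:convex}) is enough to prove the FUP.

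We do not reprove the isotropic theorem of \cite{Cohen}, the higher-dimensional theorem of \cite{LZ}, or the continuous FUPs of \cite[\S4]{JZZ}. None of them is needed here.

\subsection{Structure of the paper}
Section \ref{sec:red} derives Theorem \ref{thm:gap} from Theorem \ref{thm:fup}. Section \ref{sec:fup} proves Theorem \ref{thm:fup}. There we show that a linear function has no local maximum on the support of a function with sparse Fourier transform. It follows that the gaps in the limiting support are convex. In a carpet they are then rectangles, and the hypotheses on the alphabets turn them into strips or the whole plane. Appendix \ref{app:sub} proves submultiplicativity.

\section{Reduction of the spectral gap to the FUP}\label{sec:red}

Fix $\varepsilon\in(0,1)$ and let $R=\lceil N_2^{\varepsilon}\rceil$. We write $\negl$ for a number or operator whose size is at most $C_LN_2^{-L}$ for every $L$, with $C_L$ depending only on $L,\varepsilon,\bM,\chi$.

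\subsection{Propagation of singularities}
Call a pair $\bj,\bl\in\Z_{\bN}$ \emph{admissible} if
\[
|\bj-\bM\bl+\bN\ba|\le R\qquad\text{for some }\ba\in\cA.
\]
The left side is computed in $\Z^2$, without reduction modulo $\bN$.

\begin{lemma}[One step]\label{lem:one}
The matrix entries $B_{\bN}(\bj,\bl)$ at non-admissible pairs are $\negl$.
\end{lemma}

\begin{proof}
Write $\bl=\bl'+\ba\bN/\bM$ with $\bl'\in\Z_{\bN/\bM}$ and $\ba\in\Z_{\bM}$, and set $\bb=\bj-\bM\bl'=\bj-\bM\bl+\bN\ba$. The entry is zero unless $\ba\in\cA$ and $\bM\bl'/\bN\in\supp\chi$, so assume both. By \eqref{eq:B} and Poisson summation,
\[
|B_{\bN}(\bj,\bl)|\le\frac{\sqrt{M_1M_2}}{N_1N_2}\Big|\sum_{\mathbf m\in\Z^2}e(\mathbf m\cdot\bb/\bN)\,\chi(\bM\mathbf m/\bN)\Big|
\le\sum_{\bn\in\Z^2}\Big|\hat\chi\Big(\frac{\bN\bn-\bb}{\bM}\Big)\Big|,
\]
where $\hat\chi$ is the Fourier transform on $\R^2$. Choose $c>0$ with $\supp\chi\subset[c,1-c]^2$. Then $|b_i|\le(1-c)N_i$ for $i=1,2$, so $|\bN\bn-\bb|\ge cN_2|\bn|$ for $\bn\ne0$. For $\bn=0$ we have $|\bb|>R\ge N_2^\varepsilon$, because the pair is not admissible. The rapid decay of $\hat\chi$ finishes the proof.
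\end{proof}

Let $E\subset\Z_{\bN}$ be the union of the translates $\cX_k+\mathbf t$ modulo $\bN$, over $\mathbf t\in\Z^2$ with $|\mathbf t|\le R$.

\begin{proposition}[$k$ steps]\label{prop:k}
We have
\[
B_{\bN}^k=B_{\bN}^k\one_E+\negl,\qquad
B_{\bN}^k=\cF_{\bN}^*\one_E\cF_{\bN}B_{\bN}^k+\negl.
\]
\end{proposition}

\begin{proof}
Obtain $\widetilde B$ from $B_{\bN}$ by replacing the non-admissible entries with zero. The size $N_1N_2$ of the matrix is a fixed power of $N_2$, so $B_{\bN}-\widetilde B=\negl$ by Lemma \ref{lem:one}. Since $\|B_{\bN}\|\le1$ and $k=\mathcal O(\log N_2)$, also $B_{\bN}^k-\widetilde B^k=\negl$.

If the column of $\widetilde B^k$ with index $\bl_0$ is non-zero, there are $\bl_1,\dots,\bl_k\in\Z_{\bN}$ with
\[
\bl_{s+1}=\bM\bl_s-\bN\ba_s+\bb_s,\qquad\ba_s\in\cA,\quad|\bb_s|\le R\qquad(0\le s<k).
\]
Solving for $\bl_0$ gives
\[
\bl_0-\sum_{s=0}^{k-1}\bM^{k-1-s}\ba_s=\frac{\bl_k}{\bN}-\sum_{s=0}^{k-1}\bM^{-s-1}\bb_s .
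\]
The left side is an integer vector and the right side has norm less than $1+R$. Hence $\bl_0\in E$. Thus $\widetilde B^k=\widetilde B^k\one_E$, which proves the first formula.

Since $\cF_{\bN}^*$ and $D_{\bN}$ are symmetric, the transpose of $B_{\bN}$ is $D_{\bN}\cF_{\bN}^*=\cF_{\bN}B_{\bN}\cF_{\bN}^*$. Transposing the first formula and conjugating by $\cF_{\bN}$ gives the second.
\end{proof}

\subsection{Reduction to the FUP}

\begin{theorem}\label{thm:red}
If \eqref{eq:fup} holds for $\cB=\cA$, then \eqref{eq:gap} holds with the same $\beta$.
\end{theorem}

\begin{proof}
Split $E$ into at most $(2R+1)^2$ pieces, each inside a translate of $\cX_k$. The Fourier transform turns translations into modulations, so translating either cutoff in $\one_{\cX_k}\cF_{\bN}\one_{\cX_k}$ does not change the norm. Therefore
\[
\|\one_E\cF_{\bN}^*\one_E\|=\|\one_E\cF_{\bN}\one_E\|\le(2R+1)^4r_k\le C'N_2^{4\varepsilon-\beta}.
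\]
Let $B_{\bN}u=\lambda u$ with $\|u\|=1$ and $|\lambda|\ge M_2^{-\beta}$. By Proposition \ref{prop:k},
\begin{align*}
|\lambda|^{2k}=\|B_{\bN}^kB_{\bN}^ku\|
&=\|B_{\bN}^k\one_E\cF_{\bN}^*\one_E\cF_{\bN}B_{\bN}^ku\|+\negl\\
&\le C'N_2^{4\varepsilon-\beta}|\lambda|^k+\negl.
\end{align*}
Dividing by $|\lambda|^k\ge N_2^{-\beta}$ gives $|\lambda|^k\le C''M_2^{(4\varepsilon-\beta)k}$. Take $k$-th roots, let $k\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

Under the hypothesis of Theorem \ref{thm:gap}, the pair $(\cA,\cA)$ satisfies condition (ii). So it remains to prove Theorem \ref{thm:fup}.

\section{The anisotropic discrete FUP}\label{sec:fup}

We regard a function $f$ on $\Z_{\bN}$ as a periodic function on $\Z^2$, and draw its support in the plane as the $\Z^2$-periodic set
\[
S(f)=\{\bj/\bN:\bj\in\Z^2,\ f(\bj)\ne0\}\subset\R^2.
\]

\subsection{Ascent lemma}
Call a linear function $\ell:\R^2\to\R$ \emph{generic} if it is injective on $\mathbb Q^2$. Such functions are dense among all linear functions.

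\begin{lemma}[Ascent]\label{lem:ascent}
Suppose that $\#\supp\hat f\le\delta^2N_1N_2$ with $\delta>0$, and let $\ell$ be generic. For every $p\in S(f)$ there is $q\in S(f)$ with
\[
|q-p|\le\delta,\qquad\ell(q)>\ell(p).
\]
\end{lemma}

\begin{proof}
All translates of $f$ lie in the space of functions with Fourier support in $\supp\hat f$. This space has dimension at most $\delta^2N_1N_2$, while the box $[0,\delta N_1]\times[0,\delta N_2]$ contains more than $\delta^2N_1N_2$ integer points. So there is a relation
\[
\sum_{\bv\in K}c_{\bv}f(\,\cdot+\bv)=0,
\]
where $K$ is a non-empty set of integer points of the box and every $c_{\bv}$ is non-zero. Let $\bv_0$ be the unique point of $K$ minimizing $\ell(\bv/\bN)$, and evaluate the relation at $\bN p-\bv_0$. The term $c_{\bv_0}f(\bN p)$ is non-zero, so the term of some $\bv\ne\bv_0$ is non-zero too. Take $q=p+(\bv-\bv_0)/\bN$.
\end{proof}

\subsection{Convexity of the gaps}
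Given functions $f_k$ on $\Z_{\bM^k}$, define their \emph{limiting support} $Z$ as the set of $z\in\R^2$ such that every neighborhood of $z$ meets $S(f_k)$ for infinitely many $k$. This set is closed. By compactness,
\begin{equation}\label{eq:far}
\liminf_{k\to\infty}\operatorname{dist}(\Gamma,S(f_k))>0\qquad\text{for every compact }\Gamma\subset\R^2\setminus Z.
\end{equation}

\begin{proposition}[Convexity]\label{prop:convex}
If $\#\supp\hat f_k=o(N_1N_2)$ as $k\to\infty$, then every connected component of $\R^2\setminus Z$ is convex.
\end{proposition}

\begin{proof}
Any two points of a component are joined by a polygonal path avoiding $Z$. By induction on the number of edges, it is enough to show that if the segments $[a,b]$ and $[b,c]$ avoid $Z$, then so does $[a,c]$. We may assume that $a,b,c$ are not collinear.

Suppose that $z\in Z\cap[a,c]$. Prolong the two segments slightly beyond $a$ and $c$, to segments $[b,a']$ and $[b,c']$ whose union $\Gamma$ still avoids $Z$. Then $z$ is an interior point of the closed triangle $T$ with vertices $a',b,c'$. Since $z\notin[a',c']$, there is a generic $\ell$ with
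\[
\ell(z)>h:=\max_{[a',c']}\ell .
\]
The set $T\cap\{\ell>h\}$ is a neighborhood of $z$, so it meets $S(f_k)$ for infinitely many $k$. For each such $k$, let $p_k$ maximize $\ell$ on the finite set $S(f_k)\cap T$. Lemma \ref{lem:ascent} gives $q_k\in S(f_k)$ with $\ell(q_k)>\ell(p_k)>h$ and $|q_k-p_k|\to0$.

By maximality $q_k\notin T$, so the segment $[p_k,q_k]$ meets $\partial T$. It misses the side $[a',c']$, because $\ell>h$ on $[p_k,q_k]$. Hence it meets $\Gamma$, and $\operatorname{dist}(p_k,\Gamma)\to0$. This contradicts \eqref{eq:far}.
\end{proof}

\subsection{Convex sets bounded by a carpet}
The periodic \emph{Bedford--McMullen carpet} of $\cA$ is the intersection of a decreasing sequence of closed sets:
\[
\mathbf X=\bigcap_{m\ge1}\mathbf X_m,\qquad
\mathbf X_m=\frac{\cX_m+[0,1]^2}{\bM^m}+\Z^2 .
\]
Fix a digit $\ba^*\in\Z_{\bM}\setminus\cA$. The open rectangles
\[
\frac{\bM\bn+\ba^*+(0,1)^2}{\bM^m},\qquad\bn\in\Z^2,
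\]
are disjoint from $\mathbf X_m$. We call them the \emph{holes of generation $m$}. They have height $M_2^{-m}$, and their centers form a grid $P_m\times Q_m$, where $P_m$ is a translate of $M_1^{1-m}\Z$ and $Q_m$ is a translate of $M_2^{1-m}\Z$.

We will also use a simple count. Fixing the second coordinate of a point of $\cX_m$ fixes the second coordinate of each of its digits. Therefore, if $\cA$ has no full row,
\begin{equation}\label{eq:row}
\#\{x:(x,y)\in\cX_m\}\le(M_1-1)^m\qquad\text{for every }y.
\end{equation}
The analogous bound holds for columns.

\begin{proposition}[Rectangles]\label{prop:rect}
Let $U\subset\R^2$ be non-empty, open and convex, with $\partial U\subset\mathbf X$. Then $U=I\times J$ for some open intervals $I,J$. If $\cA$ has no full row, then $J=\R$. If $\cA$ has no full column, then $I=\R$.
\end{proposition}

\begin{proof}
\emph{Step 1. A Lipschitz function $g:[s,t]\to\R$ with graph in $\mathbf X$ is constant.} Suppose not, and let $L$ be a Lipschitz constant. The range of $g$ is an interval of positive length. So for all large $m$ there is $x\in[s,t]$ with $g(x)\in Q_m$, and there is $x'\in[s,t]\cap P_m$ with $|x'-x|\le M_1^{1-m}$. Since $M_1>M_2$, for large $m$ we have
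\[
|g(x')-g(x)|\le LM_1^{1-m}<\tfrac12M_2^{-m}.
\]
Thus $(x',g(x'))$ lies in the hole centered at $(x',g(x))$, a contradiction.

\emph{Step 2. $U$ is a product.} Let the open interval $I$ be the projection of $U$ to the first axis. The section of $U$ over $x\in I$ is an interval $(g_-(x),g_+(x))$. The function $g_+$ is concave, so it is either identically $+\infty$, or finite and locally Lipschitz. In the second case its graph lies in $\partial U\subset\mathbf X$, and it is constant by Step 1. The same reasoning applies to the convex function $g_-$. Hence $U=I\times J$.

\emph{Step 3. Rows and columns.} Suppose that $\cA$ has no full row. A horizontal line meets at most two rows of the closed cells that make up $\mathbf X_m$. By \eqref{eq:row}, its intersection with $\mathbf X_m$ has length at most $2(1-1/M_1)^m$ per period. Letting $m\to\infty$, we see that $\mathbf X$ contains no horizontal segment of positive length. So $U$ has no horizontal side, and $J=\R$. The argument for columns is identical.
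\end{proof}

\begin{remark}
Step 1 is the only place where the proof of Theorem \ref{thm:fup} uses the anisotropy $M_1>M_2$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:fup}}
Transposition shows that $r_k$ is unchanged when $\cA$ and $\cB$ are exchanged. We use this freely.

\emph{Sufficiency.} We have $r_k\le1$ and $r_{m+n}\le r_mr_n$ (Appendix \ref{app:sub}), so $r_k\le r_m^{\lfloor k/m\rfloor}$. Hence \eqref{eq:fup} follows once $r_m<1$ for a single $m\ge1$. Suppose instead that $r_k=1$ for all $k$. The norm is attained and $\cF_{\bN}$ is unitary, so there are functions
\[
f_k\ne0,\qquad\supp f_k\subset\cX_k,\qquad\supp\hat f_k\subset\cY_k.
\]
Let $Z$ be their limiting support. It is non-empty, because each $S(f_k)$ meets $[0,1]^2$. It lies in $\mathbf X$, because $S(f_k)\subset\mathbf X_m$ for $k\ge m$.

Let $U$ be the component of $\R^2\setminus Z$ containing some hole. Then $\partial U\subset Z\subset\mathbf X$. Since $\#\cY_k=(\#\cB)^k=o(N_1N_2)$, Proposition \ref{prop:convex} shows that $U$ is convex. So Proposition \ref{prop:rect} applies to $U$.

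\emph{Case} (i). We may assume that $\cA$ has neither a full row nor a full column. Then $U=\R^2$, which contradicts $Z\ne\emptyset$.

\emph{Case} (ii). Suppose that neither alphabet has a full row. Then $U=I\times\R$. Choose $s<t$ in $I$ and apply \eqref{eq:far} to $\Gamma=[s,t]\times[0,1]$. For large $k$ we get $f_k(x,y)=0$ for all $y$ and all integers $x\in[sN_1,tN_1]$. For these $x$ and every $\eta\in\Z_{N_2}$,
\[
\sum_{\xi\in\Z_{N_1}}\hat f_k(\xi,\eta)\,e(x\xi/N_1)=\sqrt{N_1/N_2}\sum_{y\in\Z_{N_2}}f_k(x,y)\,e(-y\eta/N_2)=0.
\]
Fix $\eta$. By \eqref{eq:row} for $\cB$, the left side has at most $(M_1-1)^k=o(N_1)$ non-zero terms. It vanishes at $(t-s)N_1-1$ or more consecutive integers $x$, and the numbers $e(\xi/N_1)$ are distinct. For large $k$, the invertibility of Vandermonde matrices forces $\hat f_k(\cdot,\eta)=0$. This holds for every $\eta$, which contradicts $f_k\ne0$.

If neither alphabet has a full column, then $U=\R\times J$, and the same argument works with the coordinates exchanged.

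\emph{Necessity.} Suppose that (i) and (ii) both fail. Then each alphabet has a full row or a full column, and both kinds occur. So we may assume that $\cA$ has a full row and $\cB$ has a full column. Then $\cX_k\supset\Z_{N_1}\times\{y_0\}$ and $\cY_k\supset\{\xi_0\}\times\Z_{N_2}$ for some $y_0,\xi_0$. The function $f(x,y)=e(x\xi_0/N_1)\one_{\{y=y_0\}}$ is supported in the first of these sets, and $\hat f$ is supported in the second. Hence $r_k=1$. \qed

\appendix

\section{Submultiplicativity}\label{app:sub}

We prove $r_{m+n}\le r_mr_n$ by the argument of \cite{DJ}; see also \cite[Appendix A]{JZZ}. Put $\mathbf P=\bM^m$, $\mathbf Q=\bM^n$ and $\bN=\mathbf P\mathbf Q$. Points of $\cX_{m+n}$ and $\cY_{m+n}$ are uniquely of the form
\[
\bl=\bl'+\mathbf P\bl'',\qquad\bj=\bj''+\mathbf Q\bj',
\]
with $\bl'\in\cX_m$, $\bl''\in\cX_n$, $\bj'\in\cY_m$ and $\bj''\in\cY_n$. Then
\[
e(-\bj\cdot\bl/\bN)=e(-\bj'\cdot\bl'/\mathbf P)\;e(-\bj''\cdot\bl'/\bN)\;e(-\bj''\cdot\bl''/\mathbf Q).
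\]
Reading from right to left, $\one_{\cY_{m+n}}\cF_{\bN}\one_{\cX_{m+n}}$ is a composition of three maps. The first applies $\one_{\cY_n}\cF_{\mathbf Q}\one_{\cX_n}$ in the variable $\bl''$, for each fixed $\bl'$. The second multiplies by a function of $(\bl',\bj'')$ of modulus one. The third applies $\one_{\cY_m}\cF_{\mathbf P}\one_{\cX_m}$ in the variable $\bl'$, for each fixed $\bj''$. Their norms are $r_n$, $1$ and $r_m$, which proves the inequality.

\begin{thebibliography}{JZZ26}

\bibitem[BD18]{BD}
J. Bourgain and S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. (2) \textbf{187} (2018), 825--867.

\bibitem[BS02]{BS}
F. Beukers and C. J. Smyth, \emph{Cyclotomic points on curves}, in Number Theory for the Millennium I, A K Peters, 2002, 67--85.

\bibitem[CK15]{CK}
V. Cyr and B. Kra, \emph{Nonexpansive $\Z^2$-subdynamics and Nivat's conjecture}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6487--6537.

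\bibitem[Coh25]{Cohen}
A. Cohen, \emph{Fractal uncertainty for discrete two-dimensional Cantor sets}, Anal. PDE \textbf{18} (2025), 743--772.

\bibitem[DJ17]{DJ}
S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. \textbf{354} (2017), 269--316.

\bibitem[DZ16]{DZ}
S. Dyatlov and J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem[JZZ26]{JZZ}
L. Jin, A. Zhang and H. Zhang, \emph{Anisotropic 2D FUP and quantum open baker's map}, arXiv:2606.23160.

\bibitem[KS16]{KS}
J. Kari and M. Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, arXiv:1605.05929.

\bibitem[LZ26]{LZ}
Z. Li and H. Zhang, \emph{Discrete FUP for Cantor sets in higher dimension}, arXiv:2612.01951.

\bibitem[Mar19]{Mar}
C. Mart\'inez, \emph{The number of maximal torsion cosets in subvarieties of tori}, J. Reine Angew. Math. \textbf{755} (2019), 103--126.

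\bibitem[Rup93]{Rup}
W. M. Ruppert, \emph{Solving algebraic equations in roots of unity}, J. Reine Angew. Math. \textbf{435} (1993), 119--156.

\bibitem[Sza17]{Sza}
M. Szabados, \emph{Nivat's conjecture holds for sums of two periodic configurations}, arXiv:1710.05360.

\bibitem[Tie29]{Tie}
H. Tietze, \emph{Bemerkungen \"uber konvexe und nicht-konvexe Figuren}, J. Reine Angew. Math. \textbf{160} (1929), 67--69.

\bibitem[Xia24]{Xiao}
J.-C. Xiao, \emph{Self-embedding similitudes of Bedford--McMullen carpets with dependent ratios}, arXiv:2412.02123.

\end{thebibliography}

\end{document}
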